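\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}

\title[Klein--Gordon estimates with a potential]{A short proof of kernel and Strichartz estimates for the Klein--Gordon equation in $\R^{3+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beceanu and Chen on the Bessel part of the Klein--Gordon propagator with a potential in $L^{3/2,1}(\R^3)$, and of their standard and reversed Strichartz estimates. All of these follow from one bound for the perturbed wave propagator, which we prove in full. Its time weight and its space weight come from the same Green identity, so finite speed of propagation and Agmon estimates are not needed. Frequencies are summed by a Littlewood--Paley decomposition in time, so no multiplier theory for the perturbed Hamiltonian is needed either.
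\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The linear Klein--Gordon equation}
This paper concerns the equation
\[
u_{tt}-\Delta u+u+V(x)u=F,\qquad u(0)=u_0,\quad u_t(0)=u_1,
\]
in $\R^{3+1}$. Beceanu and Chen \cite{BC} proved kernel bounds and Strichartz estimates for it under a scaling-critical assumption on $V$. Our purpose is to give a simpler proof of their main linear results, with the same hypotheses. We use no result from \cite{BC}, nor from the papers on the perturbed wave equation on which \cite{BC} relies.

\subsection{The free equation}
For $V=0$, the sine propagator is the sum of the wave propagator and a term containing the Bessel function $J_1$. This splitting comes from a classical identity between scalar functions, Lemma \ref{lem:sine} below. It therefore holds with any nonnegative self-adjoint operator in place of $-\Delta$, and it reduces the study of the Klein--Gordon kernel to that of the wave kernel.

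\subsection{The perturbed equation}
Throughout, $V\in L^{3/2,1}(\R^3)$ is real-valued and $H=-\Delta+V$ is the self-adjoint operator with form domain $H^1$. Since $V$ is form-compact, the negative spectrum of $H$ is discrete. The projection onto the continuous spectrum is denoted by $P_c$.

We always assume that $H$ has \emph{no threshold bound states} (eigenstates or resonances): no nonzero solution of $H\psi=0$ satisfies $\la x\ra^{-\sigma}\psi\in L^2$ for all $\sigma>1/2$. The wording in \cite{BC} is slightly different; Appendix \ref{app} shows that it suffices as well. Negative eigenvalues are allowed.

\subsection{Main results}
The first result is \cite[Theorem 1.1]{BC}.

\begin{theorem}[The Bessel part]\label{thm:bessel}
The operator
\[
S^H_B(t)=\frac{\sin(t\sqrt{H+1})P_c}{\sqrt{H+1}}-\frac{\sin(t\sqrt H)P_c}{\sqrt H}
\]
has an integral kernel in $L^\infty_{t,x,y}$, and for almost every $(x,y)$
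\[
\|S_B^H(t,x,y)\|_{L^1_t}\les|x-y|^{-1/2},\quad
\|S_B^H(t,x,y)\|_{L^{4/3,\infty}_t}\les|x-y|^{-3/4},\quad
\|S_B^H(t,x,y)\|_{L^\infty_t}\les1 .
\]
Thus these three norms are dominated by convolution kernels in $L^{6,\infty}_x$, $L^{4,\infty}_x$ and $L^\infty_x$, respectively.
\end{theorem}

The second is \cite[Theorems 1.3 and 3.10]{BC}. Write $E^H_\alpha(t)=e^{it\sqrt{H+1}}(H+1)^{-\alpha}$. Call $(p,q)$ \emph{admissible} if $\frac2p+\frac3q=\frac32$ and $2\le p\le\infty$, and put
\[
\gamma=\frac1p+\frac12-\frac1q=\frac5{3p}.
\]

\begin{theorem}[Strichartz estimates]\label{thm:strichartz}
If $(p,q)$ and $(\tilde p,\tilde q)$ are admissible, with corresponding exponents $\gamma$ and $\tilde\gamma$, then
\begin{align}
\|E^H_{\gamma/2}(t)P_cf\|_{L^p_tL^q_x}&\les\|f\|_2,\label{hom}\\
\Big\|\int_{s<t}E^H_{(\gamma+\tilde\gamma)/2}(t-s)P_cF(s)\dd s\Big\|_{L^p_tL^q_x}&\les\|F\|_{L^{\tilde p'}_tL^{\tilde q'}_x}.\label{inhom}
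\end{align}
\end{theorem}

In \cite{BC} the inhomogeneous estimate is printed with $\gamma$ in place of $\tilde\gamma$; we read it as \eqref{inhom}. We also recover \cite[Corollary 3.4]{BC}.

\begin{proposition}[Reversed Strichartz estimates]\label{prop:reversed}
The operator $E^H_{1/2}P_c$ is bounded from $L^2$ to
$L^\infty_xL^2_t\cap L^{12,2}_xL^2_t\cap L^{6,2}_xL^\infty_t\cap L^{24/5,2}_xL^{8,2}_t$. So are its sine and cosine parts.
\end{proposition}

The potential enters the proofs of these three statements only through the next estimate.

\begin{proposition}[The wave propagator]\label{prop:wave}
Let $f,g$ be bounded and compactly supported, and set
\[
k(t)=\Big\la\frac{\sin(t\sqrt H)P_c}{\sqrt H}f,g\Big\ra,\qquad \ell=\dist(\supp f,\supp g).
\]
Then
\begin{equation}\label{wave}
\int_\R(|t|+\ell)\,|k(t)|\dd t\les\|f\|_1\|g\|_1 .
\end{equation}
\end{proposition}

\subsection{Discussion of the results}
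The estimates above are known; the contribution of this paper lies in the proofs.

\textbf{Kernel bounds.} The reduction of Theorem \ref{thm:bessel} to the wave propagator is the idea of \cite{BC}, and we keep it. That paper quotes the $|t|$-weighted half of \eqref{wave} from Beceanu--Goldberg \cite{BG2}. It then obtains decay in $|x-y|$ by splitting along the light cone, using finite speed of propagation and sharp Agmon bounds for the eigenfunctions. The other half of \eqref{wave} was proved separately in \cite{BG3}. Both \cite{BG2} and the earlier paper \cite{BG1} rest on an abstract operator-valued Wiener theorem, which goes back to Beceanu \cite{Bec}.

Here both halves come from one identity, \eqref{green}. Multiplying $k$ by $t$ amounts to differentiating the resolvent in the spectral parameter. Multiplying it by $\ell$ amounts to commuting the resolvent with a Lipschitz function. Either operation removes the factor $|x-y|^{-1}$ from the free resolvent kernel and leaves a bounded kernel. It is then enough to invert one operator on the unweighted space $L^1(\R^{3+1})$, and the negative eigenfunctions never appear. The formula for the derivative is used in \cite{BG1}. Commuting with Lipschitz weights is familiar from the Combes--Thomas method \cite{CT}, but we have not seen it applied to this problem.

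The inversion statement, Lemma \ref{lem:invert}, is essentially \cite[Theorem 2]{BG1}, and we follow Wiener's scheme of localizing in frequency, as that paper does. We carry the scheme out directly, with Bernstein's inequality at bounded frequencies and the classical formula for the second Born term at high frequencies (compare \cite{Go1}). This requires neither an algebra of kernels nor high-energy resolvent estimates.

\textbf{Strichartz estimates.} The proof in \cite{BC} combines pointwise bounds for fractional integrals of the free propagator, the Keel--Tao theorem, and the Littlewood--Paley theory of $H$ developed by Beceanu and Goldberg. We keep only the Keel--Tao theorem. A solution localized in the spectrum of $H$ is also localized in time frequency, so the ordinary Littlewood--Paley inequality in $t$ sums the dyadic pieces. Square functions in time have been used for dispersive equations before; see for example Cho--Koh--Lee \cite{CKL}.

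\textbf{Results used without proof.} Besides textbook analysis, we use the following. Only the first is needed for Theorem \ref{thm:bessel}.
\begin{itemize}
\item Ionescu--Jerison \cite{IJ}: for real $V\in L^{3/2}(\R^3)$, the operator $-\Delta+V$ has no positive eigenvalues.
\item Keel--Tao \cite{KT}: if $\|U(t)\|_{2\to2}\les1$ and $\|U(t)U(s)^*\|_{1\to\infty}\les|t-s|^{-3/2}$, then $U$ maps $L^2$ to $L^p_tL^q_x$ for admissible $(p,q)$, and $F\mapsto\int_{s<t}U(t)U(s)^*F(s)\dd s$ maps $L^2_tL^{6/5}_x$ to $L^2_tL^6_x$.
\item Christ--Kiselev \cite{CK}: a bounded integral operator from $L^a(\R;B_1)$ to $L^b(\R;B_2)$, where $a<b$ and $B_1,B_2$ are Banach spaces, remains bounded when its kernel is restricted to $s<t$.
\item Benedek--Calder\'on--Panzone \cite{BCP}: a convolution operator whose operator-valued kernel satisfies $\|\kappa'(t)\|\les|t|^{-2}$, and which is bounded from $L^a(\R;B_1)$ to $L^a(\R;B_2)$ for one $a\in(1,\infty)$, is bounded for all such $a$.
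\end{itemize}

\subsection{Notations}
The pairing $\la f,g\ra=\int fg$ is bilinear, and $\widehat u(\lambda)=\int e^{i\lambda t}u(t)\dd t$ is the Fourier transform in time. We write $\omega=\sqrt{\lambda^2+1}$, and $\Omega=\sqrt{H+1}$ on the range of $P_c$. The letter $N$ runs over $1,2,4,\dots$ The Kato norm is
\[
\|h\|_\K=\sup_y\int\frac{|h(x)|}{4\pi|x-y|}\dd x\les\|h\|_{L^{3/2,1}} .
\]
By $V_0$ we always mean a real function in $C_c^\infty$ which approximates $V$ in $L^{3/2,1}$. Implicit constants may depend on $V$.

\subsection{Organization}
Section \ref{sec:free} collects the facts about the free equation that we need. Proposition \ref{prop:wave} is proved in Section \ref{sec:wave}, and the Klein--Gordon estimates are deduced in Section \ref{sec:kg}. Theorem \ref{thm:bessel} uses only Lemma \ref{lem:sine}, Section \ref{sec:wave} and Section \ref{sec:bessel}.

\section{The free Klein--Gordon kernels}\label{sec:free}

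\subsection{The sine propagator}
For $\tau>0$ let
\[
j(t,\tau)=\sgn(t)\,\one_{|t|>\tau}\,\frac{J_1(\sqrt{t^2-\tau^2})}{\sqrt{t^2-\tau^2}} .
\]

\begin{lemma}\label{lem:sine}
For $\lambda\ge0$ and $t\in\R$,
\begin{equation}\label{transmute}
\frac{\sin t\omega}{\omega}-\frac{\sin t\lambda}{\lambda}=-\int_0^\infty j(t,\tau)\,\tau\,\frac{\sin\tau\lambda}{\lambda}\dd\tau .
\end{equation}
Moreover $\|j(\cdot,\tau)\|_Z\les\tau^{-\theta}$ for $(Z,\theta)=(L^1,\frac12)$, $(L^{4/3,\infty},\frac34)$ and $(L^\infty,0)$.
\end{lemma}

\begin{proof}
Let $t>0$. The mean of $e^{i(\lambda x_1+x_2)}$ over the sphere $|x|=t$ in $\R^3$ is $\sin(t\omega)/(t\omega)$. Slicing the sphere by the planes $x_1=\tau$ gives
\[
\frac{\sin t\omega}{\omega}=\int_0^tJ_0(\sqrt{t^2-\tau^2})\cos(\tau\lambda)\dd\tau .
\]
Integrate by parts, using $J_0'=-J_1$, to get \eqref{transmute}. The bounds follow from $|j|\les\min(1,(t^2-\tau^2)^{-3/4})$ by scaling, since $\one_{|t|>1}(t^2-1)^{-3/4}\in L^1\cap L^{4/3,\infty}$.
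\end{proof}

\subsection{The cosine kernel}
The next formula is used only for Proposition \ref{prop:reversed}.

\begin{lemma}\label{lem:cosine}
There is a function $c$ with $|c|\le2$, and $c(t,\tau)=e^{-\tau}$ for $\tau>|t|$, such that
\[
\frac{\cos t\omega}{\omega^2}=\int_0^\infty c(t,\tau)\frac{\sin\tau\lambda}{\lambda}\dd\tau .
\]
\end{lemma}

\begin{proof}
Let $t\geq 0$. We have $\omega^{-2}=\int_0^\infty e^{-\tau}\lambda^{-1}\sin(\tau\lambda)\dd\tau$. Subtract the integral of $\omega^{-1}\sin(s\omega)$ over $0<s<t$ and use \eqref{transmute}. This gives the formula with
\[
c(t,\tau)=e^{-\tau}-\one_{\tau<t}\Big(1-\int_0^{\sqrt{t^2-\tau^2}}\frac{\tau J_1(\sigma)}{\sqrt{\sigma^2+\tau^2}}\dd\sigma\Big).
\]
By the second mean value theorem the bracket is a value of $J_0$, so it lies in $[-1,1]$.
\end{proof}

\subsection{Pointwise decay estimates}
For an even function $m\in C_c(\R)$, the kernel of $m(\sqrt{-\Delta})$ at distance $r$ is
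\begin{equation}\label{M}
M(r)=\frac1{4\pi^2}\int_\R m(\lambda)\,\frac{\sin\lambda r}{r}\,\lambda\dd\lambda .
\end{equation}
The following bound is standard.

\begin{lemma}\label{lem:decay}
Let $\zeta\in C_c^\infty((\frac12,2))$ and $m=\zeta(\omega/N)e^{it\omega}$. Then $|M(r)|\les\min(N^3,N^{5/2}|t|^{-3/2})$.
\end{lemma}

\begin{proof}
The bound $N^3$ is clear. Put $a(\lambda)=\omega\zeta(\omega/N)$. Since $it\lambda e^{it\omega}=\omega\,\partial_\lambda e^{it\omega}$, integration by parts gives
\[
M(r)=\frac{i}{4\pi^2t}\int_\R e^{it\omega}\Big(a(\lambda)\cos\lambda r+\lambda a'(\lambda)\int_0^1\cos(\lambda r\sigma)\dd\sigma\Big)\dd\lambda .
\]
The amplitudes $a$ and $\lambda a'$ have total variation $O(N)$ and vanish outside $[-2N,2N]$. On that interval $\omega''=\omega^{-3}\gtrsim N^{-3}$. Van der Corput's lemma, which is unaffected by linear terms in the phase, gives $|M(r)|\les|t|^{-1}N(N^3/|t|)^{1/2}$.
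\end{proof}

\section{The wave equation with a scalar potential}\label{sec:wave}

\subsection{The resolvent}
For $\im z\ge0$ let $G_z$ be the operator with kernel $G_z(x,y)=e^{iz|x-y|}/(4\pi|x-y|)$. Let $Y=L^1\cap L^{3/2,1}$, and note that $Y\subset L^{6/5}\subset H^{-1}$. The definition of the Kato norm gives
\begin{equation}\label{kato}
\|G_zh\|_\infty\le\|h\|_\K,\qquad\|VG_zh\|_1\le\|V\|_\K\|h\|_1 .
\end{equation}
Hence $VG_z$ is bounded on $L^1$ and on $Y$, with norm $\les\|V\|_{L^{3/2,1}}$. The next lemma is standard; its proof is a version of Agmon's argument \cite{Ag}, as in \cite{GS,Go2}.

\begin{lemma}\label{lem:resolvent}
On each of the spaces $L^1$ and $Y$, the operator $VG_z$ is norm-continuous in $z$, and $I+VG_\lambda$ is invertible for every real $\lambda$.
\end{lemma}

\begin{proof}
The operator $V_0G_z$ is norm-continuous because $|G_z(x,y)-G_{z'}(x,y)|\le|z-z'|$. The map $y\mapsto V_0\,G_z(\cdot,y)$ is continuous with values in $L^2(\supp V_0)\subset Y$ and vanishes at infinity. Its range is therefore relatively compact, and so $V_0G_z:L^1\to Y$ is compact. By approximation, $VG_z$ is norm-continuous and compact on both spaces.

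It suffices to prove that $I+VG_\lambda$ is injective on $Y$. Indeed, it is then invertible on $Y$ by the Fredholm alternative. Thus it has dense range in $L^1$, and is invertible there too.

Let $h\in Y$ and $h+VG_\lambda h=0$. Then $\psi=G_\lambda h$ is bounded, $h=-V\psi$, and $H\psi=\lambda^2\psi$ in the sense of distributions. We must show that $\psi=0$. For $\lambda=0$ this is our hypothesis, since $h\in L^1$ and $\sup_y\|\la x\ra^{-\sigma}|x-y|^{-1}\|_{L^2_x}<\infty$ for $\sigma>1/2$.

For $\lambda\neq0$, the number $\la G_\lambda h,\bar h\ra=-\int V|\psi|^2$ is real. So for $\epsilon>0$, with $r=|x-y|$,
\[
2\lambda\epsilon\|G_{\lambda+i\epsilon}h\|_2^2=\im\la(G_{\lambda+i\epsilon}-G_\lambda)h,\bar h\ra
=\iint\frac{(e^{-\epsilon r}-1)\sin\lambda r}{4\pi r}\,h(y)\bar h(x)\dd x\dd y .
\]
The right side is at most $\epsilon\|h\|_1^2$ in absolute value, so $\psi\in L^2$ by Fatou's lemma. Then $\Delta\psi\in H^{-1}$, so $\psi\in H^1$. As $H$ has no positive eigenvalues \cite{IJ}, $\psi=0$.
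\end{proof}

Let $f,g$ be real, bounded and compactly supported. For $z$ in the closed upper half-plane near the real axis, define
\[
h^z_f=(I+VG_z)^{-1}f\in Y,\qquad R(z)=\la G_zh^z_f,g\ra .
\]
The function $R$ is continuous, and $R(-\lambda)=\overline{R(\lambda)}$ for real $\lambda$. If $\im z>0$, then $G_zh^z_f\in H^1$ and $(H-z^2)G_zh_f^z=f$, so $R(z)=\la(H-z^2)^{-1}f,g\ra$. Stone's formula now shows that $P_c=\one_{(0,\infty)}(H)$ and that, for bounded $m$,
\begin{equation}\label{stone}
\la m(\sqrt H)P_cf,g\ra=\frac2\pi\int_0^\infty m(\lambda)\,\im R(\lambda)\,\lambda\dd\lambda .
\end{equation}
In particular $\im R$ is odd and integrable. Taking $m=\lambda^{-1}\sin t\lambda$, we see that the function $k$ of Proposition \ref{prop:wave} is odd, bounded and continuous, and that in the sense of distributions
\begin{equation}\label{khat}
\widehat k(\lambda)=2i\im R(\lambda)=R(\lambda)-R(-\lambda).
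\end{equation}

\subsection{The retarded potential}
On $X=L^1(\R_t\times\R^3_x)$ define
\[
Tu(t,x)=V(x)\int\frac{u(t-|x-y|,y)}{4\pi|x-y|}\dd y .
\]
Then $\|T\|\le\|V\|_\K$ and $\widehat{Tu}(\lambda)=VG_\lambda\widehat u(\lambda)$.

\begin{lemma}\label{lem:invert}
The operator $I+T$ is invertible on $X$.
\end{lemma}

\begin{proof}
It is injective by Lemma \ref{lem:resolvent}, so we need only show that it is onto. For a closed set $J\subset\R$, let $X_J$ be the closed $T$-invariant subspace of those $u\in X$ for which $\widehat u$ vanishes outside $J$. We show that $I+T$ is invertible on $X_J$ when $J$ is a small neighborhood of a real point or of infinity. This is enough: by compactness, a finite smooth partition of unity in $\lambda$ splits any element of $X$ into pieces lying in such subspaces.

\smallskip
\noindent\textbf{I. Case $J=[\lambda-\delta,\lambda+\delta]$.} Let $VG_\lambda$ act on $X_J$ in the variable $x$. By Lemma \ref{lem:resolvent}, $I+VG_\lambda$ is invertible on $X_J$, uniformly in $\delta$. For $u\in X_J$, Bernstein's inequality applied to $e^{i\lambda t}u(t,y)$ gives
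\[
\|u(t-r,y)-e^{i\lambda r}u(t,y)\|_{L^1_t}\le\min(2,\delta r)\,\|u(t,y)\|_{L^1_t}.
\]
Therefore
\[
\|T-VG_\lambda\|_{X_J\to X_J}\le\sup_y\int|V(x)|\,\frac{\min(2,\delta|x-y|)}{4\pi|x-y|}\dd x\le2\|V-V_0\|_\K+\delta\|V_0\|_1 .
\]
Choosing first $V_0$ and then $\delta$ makes this as small as we wish, and a Neumann series inverts $I+T$.

\smallskip
\noindent\textbf{II. Case $J=\{|\lambda|\ge L\}$.} It suffices to show that $\|T^2\|<1$ on $X_J$. Let $T_0$ be the operator $T$ with $V_0$ in place of $V$, where $V_0$ is fixed so that $\|T^2-T_0^2\|<1/2$. Then
\[
T_0^2u(t,x)=V_0(x)\iint\frac{V_0(z)\,u(t-|x-z|-|z-y|,y)}{16\pi^2|x-z||z-y|}\dd z\dd y .
\]
For fixed $x,y$, choose axes in which these two points are $(\pm r/2,0,0)$, and use the ellipsoidal coordinates
\[
z(s,\nu)=\tfrac12\big(s\nu_1,\ \sqrt{s^2-r^2}\,\nu_2,\ \sqrt{s^2-r^2}\,\nu_3\big),\qquad s>r,\quad\nu\in S^2 .
\]
Here $|x-z|+|z-y|=s$ and $dz=\frac12|x-z||z-y|\dd s\dd\nu$. Hence
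\[
T_0^2u(t,x)=V_0(x)\int\big(Q_{x,y}*u(\cdot,y)\big)(t)\dd y,\qquad
Q_{x,y}(s)=\frac{\one_{s>r}}{32\pi^2}\int_{S^2}V_0(z(s,\nu))\dd\nu .
\]
Each coordinate of $z(s,\nu)$ is monotone in $s$. So the part of this curve inside $\supp V_0$ has length at most three times the diameter of $\supp V_0$, and the total variation of $Q_{x,y}$ is bounded uniformly in $x,y$.

Fix $\varphi\in L^1(\R)$ with $\widehat\varphi=i/\lambda$ for $|\lambda|\ge1$. Every $u\in X_J$ equals $\partial_tw$, where $w=\varphi(L\,\cdot)*u$ and $\|w\|_X\les L^{-1}\|u\|_X$. Moving the derivative onto $Q_{x,y}$ gives $\|T_0^2u\|_X\le C(V_0)L^{-1}\|u\|_X$. Take $L>2C(V_0)$.
\end{proof}

\subsection{The sine propagator}
We now prove the weighted bound \eqref{wave}.

\begin{proof}[Proof of Proposition \ref{prop:wave}]
We may assume that $f$ and $g$ are real. For real $\lambda,\mu$ and a bounded function $\phi$, we have Green's identity
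\begin{equation}\label{green}
\la\phi\,G_\lambda h_f^\lambda,g\ra-\la\phi f,G_\mu h_g^\mu\ra
=\iint\big[\phi(x)G_\lambda(x,y)-\phi(y)G_\mu(x,y)\big]\,h_f^\lambda(y)\,h_g^\mu(x)\dd x\dd y .
\end{equation}
To see it, substitute $f=h^\lambda_f+VG_\lambda h^\lambda_f$ and $g=h^\mu_g+VG_\mu h^\mu_g$ on the left. The two terms containing $V$ cancel, and all integrals converge absolutely by \eqref{kato}.

For a function $b$ with $|b|\le1$, put
\[
B_b(\lambda)=\frac1{4\pi}\iint b(x,y)\,e^{i\lambda|x-y|}\,h_f^\lambda(y)\,h_g^\lambda(x)\dd x\dd y .
\]
First take $\phi=1$ in \eqref{green}. The case $\mu=\lambda$ shows that $\la f,G_\lambda h_g^\lambda\ra=R(\lambda)$, so in general the left side is $R(\lambda)-R(\mu)$. Dividing by $\lambda-\mu$ and letting $\mu\to\lambda$ gives
\[
R'(\lambda)=iB_1(\lambda).
\]
Next take $\mu=\lambda$ and $\phi(x)=\min(\ell,\dist(x,\supp f))$. Then $\phi f=0$ and $\phi g=\ell g$, so
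\[
\ell R(\lambda)=B_b(\lambda),\qquad b(x,y)=\frac{\phi(x)-\phi(y)}{|x-y|},\qquad|b|\le1 .
\]
By \eqref{khat}, the Fourier transforms of $tk$ and $\ell k$ are thus $B_1(\lambda)+B_1(-\lambda)$ and $B_b(\lambda)-B_b(-\lambda)$.

Let $\eta(t)$ be a centered Gaussian of integral one, and let $u_f=(I+T)^{-1}(\eta(t)f(x))$. Then $\widehat{u_f}(\lambda)=\widehat\eta(\lambda)h_f^\lambda$, and $\|u_f\|_X\les\|f\|_1$ by Lemma \ref{lem:invert}. The same holds for $g$. For any $b$ with $|b|\le1$, the product $\widehat\eta^{\,2}B_b$ is the Fourier transform of
\[
\frac1{4\pi}\iint b(x,y)\,\big(u_f(\cdot,y)*u_g(\cdot,x)\big)(t-|x-y|)\dd x\dd y ,
\]
whose $L^1_t$ norm is at most $\|u_f\|_X\|u_g\|_X$. Therefore
\[
\|\eta*\eta*(tk)\|_1+\|\eta*\eta*(\ell k)\|_1\les\|f\|_1\|g\|_1
\]
uniformly in $\eta$. Let $\eta$ tend to $\delta_0$ and apply Fatou's lemma.
\end{proof}

\section{The Klein--Gordon equation with a scalar potential}\label{sec:kg}

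\subsection{The Bessel part}\label{sec:bessel}

\begin{proof}[Proof of Theorem \ref{thm:bessel}]
Let $f,g,k,\ell$ be as in Proposition \ref{prop:wave}. By \eqref{transmute} and the spectral theorem,
\[
\la S_B^H(t)f,g\ra=-\int_0^\infty j(t,\tau)\,\tau\,k(\tau)\dd\tau .
\]
Let $(Z,\theta)$ be one of the three pairs in Lemma \ref{lem:sine}; each $Z$ is normable. Minkowski's inequality, the inequality $\tau^{1-\theta}\ell^\theta\le\tau+\ell$, and \eqref{wave} give
\begin{equation}\label{bilinear}
\|\la S_B^H(t)f,g\ra\|_{Z}\les\int_0^\infty\tau^{1-\theta}|k(\tau)|\dd\tau\les\ell^{-\theta}\|f\|_1\|g\|_1 .
\end{equation}
For $\theta=0$ this says that $S_B^H$ has a kernel in $L^\infty_{t,x,y}$. Now let $f$ and $g$ be the $L^1$-normalized indicator functions of the balls of radius $1/n$ about $y$ and $x$. As $n\to\infty$ we have $\ell\to|x-y|$. By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $(x,y)$ we also have $\la S_B^H(t)f,g\ra\to S_B^H(t,x,y)$ for almost every $t$. Fatou's lemma in $Z$ turns \eqref{bilinear} into the stated bounds.
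\end{proof}

\subsection{Standard Strichartz estimates}
By \eqref{wave}, $k$ is integrable, so \eqref{khat} reads
\begin{equation}\label{density}
\im R(\lambda)=\int_0^\infty\sin(\lambda\tau)\,k(\tau)\dd\tau .
\end{equation}
Inserting this in \eqref{stone}, we get for $m$ and $M$ as in \eqref{M}
\[
\la m(\sqrt H)P_cf,g\ra=4\pi\int_0^\infty M(\tau)\,\tau\,k(\tau)\dd\tau .
\]
Thus \eqref{wave} and Lemma \ref{lem:decay} yield, for each $\zeta\in C_c^\infty((\frac12,2))$,
\begin{equation}\label{disp}
\|\zeta(\Omega/N)e^{it\Omega}P_c\|_{1\to\infty}\les\min(N^3,N^{5/2}|t|^{-3/2}).
\end{equation}

Fix an even real function $\beta\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $[\frac12,2]$. Let $\Delta_N$ be the Fourier multiplier \emph{in time} with symbol $\beta(\cdot/N)$. Then
\begin{equation}\label{LP}
\sum_N\|\Delta_Nv\|_{L^a_tL^b_x}^2\les\Big\|\Big(\sum_N|\Delta_Nv|^2\Big)^{1/2}\Big\|^2_{L^a_tL^b_x}\les\|v\|_{L^a_tL^b_x}^2,\qquad1<a,b\le2 .
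\end{equation}
The first inequality is Minkowski's. For $a=b$, the second is the Littlewood--Paley inequality on the line, integrated in $x$. It extends to all $a$ by \cite{BCP}, with $B_1=L^b_x$ and $B_2=L^b_x\ell^2_N$.

\begin{proof}[Proof of Theorem \ref{thm:strichartz}]
Choose a real $\chi\in C_c^\infty((\frac12,2))$ with $\sum_N\chi(\omega/N)^2=1$ for $\omega\ge1$. Put
\[
U_N(t)=\Omega^{-\gamma}\chi(\Omega/N)e^{it\Omega}P_c .
\]
By \eqref{disp}, the family $N^\gamma U_N(N^{5/3}t)$ satisfies the Keel--Tao hypotheses uniformly in $N$. Since $\gamma=5/(3p)$, undoing the change of time scale gives
\[
\|U_N(t)f\|_{L^p_tL^q_x}\les\|f\|_2 .
\]

\smallskip
\noindent\textbf{I. The homogeneous estimate.} The case $p=\infty$ is trivial, so let $p<\infty$. With $f_N=\chi(\Omega/N)P_cf$ we have $E^H_{\gamma/2}(t)P_cf=\sum_NU_N(t)f_N$ and $\sum_N\|f_N\|_2^2\le\|f\|_2^2$. Because $\Delta_Ne^{it\Omega}=\beta(\Omega/N)e^{it\Omega}$, the operator $\Delta_N$ fixes $U_N(t)f_N$. So for any test function $v(t,x)$, by Cauchy--Schwarz and \eqref{LP},
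\[
\Big|\iint v\,E^H_{\gamma/2}P_cf\Big|=\Big|\sum_N\iint(\Delta_Nv)\,U_Nf_N\Big|
\les\sum_N\|\Delta_Nv\|_{L^{p'}_tL^{q'}_x}\|f_N\|_2\les\|v\|_{L^{p'}_tL^{q'}_x}\|f\|_2 .
\]
This proves \eqref{hom}.

\smallskip
\noindent\textbf{II. The inhomogeneous estimate.} Unless $p=\tilde p=2$, we have $\tilde p'<p$. Then \eqref{inhom} follows from \eqref{hom}, its dual, and the Christ--Kiselev lemma.

Let $p=\tilde p=2$, so that $\gamma=5/6$. The operator in \eqref{inhom} is $\sum_N\Gamma_N$, where $\Gamma_N$ is convolution in time with $\one_{t>0}K_N(t)$ and $K_N(t)=U_N(t)U_N(0)^*$. The retarded Keel--Tao estimate, rescaled as above, shows that the operators $\Gamma_N:L^2_tL^{6/5}_x\to L^2_tL^6_x$ are uniformly bounded. Since $\Gamma_N$ commutes with $\Delta_N$, \eqref{LP} gives
\[
\sum_N\Big|\iint v\,\Delta_N^2\Gamma_NF\Big|\les\sum_N\|\Delta_Nv\|_{L^2_tL^{6/5}_x}\|\Delta_NF\|_{L^2_tL^{6/5}_x}\les\|v\|_{L^2_tL^{6/5}_x}\|F\|_{L^2_tL^{6/5}_x}.
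\]
It remains to sum the differences $\Gamma_N-\Delta_N^2\Gamma_N$. Let $\rho_N(t)=N\rho(Nt)$ be the kernel of $\Delta_N^2$. As $\rho_N*K_N=K_N$, the difference is convolution with
\[
\int\rho_N(\sigma)\,(\one_{t>0}-\one_{t>\sigma})\,K_N(t-\sigma)\dd\sigma .
\]
Interpolating the first bound in \eqref{disp} with the $L^2$ bound gives $\|K_N(t)\|_{6/5\to6}\les N^{-5/3}N^2=N^{1/3}$. By Young's inequality, the difference therefore has norm
$\les N^{1/3}\int|\sigma\rho_N(\sigma)|\dd\sigma\les N^{-2/3}$, which is summable.
\end{proof}

\subsection{Reversed Strichartz estimates}

\begin{proof}[Proof of Proposition \ref{prop:reversed}]
Let $u(t)=\Omega^{-1}e^{it\Omega}P_cf$ with $\|f\|_2=1$. The sine and cosine parts are combinations of $u(t)$ and $u(-t)$, so it suffices to bound $u$.

\smallskip
\noindent\textbf{I. The space $L^\infty_xL^2_t$.} Let $g$ be real, bounded and compactly supported. For the pair $(g,g)$, \eqref{density} and \eqref{wave} give $|\im R(\lambda)|\les\lambda\|g\|_1^2$. So for a Schwartz function $a(t)$, by \eqref{stone} and $\lambda\dd\lambda=\omega\dd\omega$,
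\[
\Big|\int a(t)\la u(t),g\ra\dd t\Big|^2\le\|\Omega^{-1}\widehat a(\Omega)P_cg\|_2^2
\les\|g\|_1^2\int_0^\infty|\widehat a(\omega)|^2\frac{\lambda^2}{\omega^2}\dd\lambda\les\|g\|_1^2\|a\|_2^2 .
\]
Hence $\|\la u(t),g\ra\|_{L^2_t}\les\|g\|_1$. Let $g$ shrink to a point, as in Section \ref{sec:bessel}.

\smallskip
\noindent\textbf{II. The space $L^{6,2}_xL^\infty_t$.} Let $C(t)=\Omega^{-2}\cos(t\Omega)P_c$. For bounded, compactly supported $g_1,g_2$ and the corresponding function $k$, we claim that
\begin{equation}\label{cos}
|\la C(t)g_1,g_2\ra|\le2\int_0^\infty|k(\tau)|\dd\tau\les\iint\frac{|g_1(y)||g_2(x)|}{|x-y|}\dd x\dd y .
\end{equation}
The first inequality is Lemma \ref{lem:cosine}. If each $g_i$ is supported in a cube of side $\epsilon$, then $|x-y|\le4(\epsilon+\ell)$ on the supports. In that case \eqref{wave} gives the second inequality with $\int_\epsilon^\infty$ in place of $\int_0^\infty$. In general, split $g_1$ and $g_2$ along a grid of such cubes, sum, and let $\epsilon\to0$.

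Now let $A(t)$ be $\Omega^{-1}\cos(t\Omega)P_c$ or $\Omega^{-1}\sin(t\Omega)P_c$, so that $2A(t)A(s)=C(t-s)\pm C(t+s)$. Take finitely many times $t_i$ and bounded, compactly supported $g_i$, and put $g=\sum_i|g_i|$. By \eqref{cos} and Young's inequality in Lorentz spaces,
\[
\Big\|\sum_iA(t_i)g_i\Big\|_2^2\les\iint\frac{g(x)g(y)}{|x-y|}\dd x\dd y\les\|g\|_{L^{6/5,2}}^2 .
\]
By duality, $\|\max_i|A(t_i)f|\|_{L^{6,2}}\les1$. Let the $t_i$ exhaust the rationals, and use the continuity of $t\mapsto A(t)f$ in $L^2$.

\smallskip
\noindent\textbf{III. The other two spaces.} The endpoint case of \eqref{hom} puts $u$ in $L^2_tL^6_x\subset L^6_xL^2_t$. Together with I, this gives $u\in L^{12,2}_xL^2_t$. Together with II, it gives $u\in L^6_xL^{8,2}_t$.

Finally, \eqref{hom} with $p=q=10/3$ and $\gamma=1/2$ shows that $(1-\partial_t^2)^{1/4}u=(1+\Omega^2)^{1/4}u$ lies in $L^{10/3}_{t,x}$. The Sobolev embedding $W^{1/2,10/3}(\R)\subset L^{10/3}\cap L^\infty$ then gives $u\in L^{10/3}_xL^{8,2}_t$. Since $10/3<24/5<6$, we conclude that $u\in L^{24/5,2}_xL^{8,2}_t$.
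\end{proof}

\appendix
\section{The threshold condition}\label{app}
In \cite{BC}, a solution of $H\psi=0$ is not called a resonance if $\la x\ra^{-1/2}\psi\in L^2$. We used the threshold condition only in Lemma \ref{lem:resolvent}, for functions $\psi=G_0h$ with $h=-V\psi\in Y$. For these, the two conventions agree.

\begin{lemma}
If $\psi=G_0h$, $h=-V\psi\in Y$ and $\la x\ra^{-1/2}\psi\in L^2$, then $\psi\in L^2$.
\end{lemma}

\begin{proof}
The mean of $\psi$ over $|x|=r$ is $(\int h+o(1))/(4\pi r)$ as $r\to\infty$, so the hypothesis forces $\int h=0$. Hence $4\pi\psi(x)=\int(|x-y|^{-1}-|x|^{-1})h(y)\dd y$. Let $w(x)=\min(|x|,n)$. Considering the cases $|x|\le|y|$ and $|x|>|y|$, we find
\[
w(x)\,\big||x-y|^{-1}-|x|^{-1}\big|\le w(y)\big(|x-y|^{-1}+|x|^{-1}\big).
\]
So for large $r$, independent of $n$,
\[
\int_{|x|>r}w|h|\le2\|\one_{|x|>r}V\|_\K\int w|h|\le\frac12\int w|h| .
\]
Thus $\int w|h|\le2r\|h\|_1$, and letting $n\to\infty$ gives $|x|h\in L^1$. The spatial Fourier transform of $h$ is then $O(\min(|\xi|,1))$. That of $\psi$ is $O(\min(|\xi|^{-1},|\xi|^{-2}))$, which is square integrable.
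\end{proof}

\end{document}
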